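\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[centering,vscale=0.75,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{fact}[equation]{Fact}

\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\bD}{\mathbf D}
\newcommand{\bbL}{\mathbb L}
\newcommand{\anL}{\mathbb L^{\mathrm{an}}}
\newcommand{\alg}{^{\mathrm{alg}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rt}{\mathrm t}
\newcommand{\dAn}{\mathrm{dAn}}
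\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\cTan}{\mathcal T_{\mathrm{an}}(k)}
\newcommand{\bfMap}{\mathbf{Map}}
\newcommand{\bfHom}{\mathbf{Hom}}
\newcommand{\cHom}{\mathcal H\mathrm{om}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}
\title[A direct construction of derived Hom spaces]{A direct construction of derived Hom spaces in rigid analytic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Porta and Yu that the space of morphisms from a proper flat rigid analytic space to a separated one has a derived enhancement.
Starting, as they do, from the underived Hom space, we build the derived structure sheaf one homotopy sheaf at a time.
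Each of these sheaves is found on an ordinary affinoid space, by means of Kiehl's finiteness theorem and a dualizing complex.
The proof does not use the representability theorem of derived analytic geometry, the projection formula or proper base change, and it puts no condition on the singularities of the target.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $k$ be a field which is complete with respect to a nontrivial non-archimedean absolute value.
Let $X\to S\leftarrow Y$ be morphisms of rigid $k$-analytic spaces, the first proper and flat, the second separated.
For a space $T$ over $S$, write $X_T\coloneqq X\times_S T$ and $Y_T\coloneqq Y\times_S T$.
The morphisms from $X$ to $Y$ have a classical moduli space:

\begin{thm}[Conrad--Gabber {\cite[Proposition 5.3.3]{CG}}, as quoted in {\cite[\S 1]{PY3}}] \label{thm:CG}
The functor $T\mapsto\Hom_T(X_T,Y_T)$ on rigid analytic spaces over $S$ is represented by a rigid analytic space $\bfHom_S(X,Y)$, which is separated over $S$.
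\end{thm}

If we let $T$ range over the $\infty$-category $\dAn_S$ of derived $k$-analytic spaces over $S$, we get a functor with values in the $\infty$-category of spaces,
\[ \bfMap_S(X,Y)\colon\dAn_S\op\longrightarrow\cS,\qquad T\longmapsto\Map_T(X_T,Y_T)\simeq\Map_S(X_T,Y). \]
Porta and Yu deduced the following from Theorem \ref{thm:CG}, in \cite[Theorem 8.6]{PY3}.

\begin{thm}[cf.\ Theorem \ref{thm:main}] \label{thm:intro}
The functor $\bfMap_S(X,Y)$ is represented by a derived $k$-analytic space which is separated over $S$ and has truncation $\bfHom_S(X,Y)$.
\end{thm}

The purpose of this paper is to give a simpler deduction.

The proof in \cite{PY3} applies the representability theorem of \cite{PY2}.
That theorem asks for a cotangent complex at every derived point of the functor, compatible with every pullback.
To produce it, \cite{PY3} compares coherent sheaves and modules on derived affinoid spaces, computes derived pullbacks along finite maps, proves a projection formula and a proper base change theorem, and then defines a left adjoint $p_+$ of $p^*$ on perfect complexes.
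As written, the argument needs the cotangent complex of $Y$ to be perfect (see \cite[Lemma 8.4 and Proposition 8.5]{PY3}), which is not so for every separated $Y$.
Ant\'onio and Porta later extended $p_+$ to bounded below coherent complexes, using formal models of derived analytic spaces \cite[\S 5]{AP}.

We observe that one can dispense with both derived points and general pullbacks.
The layers of a Postnikov tower are coherent sheaves on the truncation, so a cotangent complex is needed only at points with values in \emph{underived} affinoid spaces.
There it is provided by the following classical statement.

\begin{prop}[Plus pushforward, cf.\ Proposition \ref{prop:plus}]
Let $p\colon P\to T$ be a proper flat morphism of rigid analytic spaces with $T$ affinoid.
For every connective coherent complex $E$ on $P$, the functor $M\mapsto\Map(E,p^*M)$ on $\Coh^+(T)$ is corepresentable.
\end{prop}

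A morphism $u$ from a derived affinoid space $Z$ to $F\coloneqq\bfMap_S(X,Y)$ therefore has a relative cotangent complex $\bbL_u$ on the truncation $\rt_0Z$.
We only need to know when this complex vanishes.
Vanishing can be tested at closed points, so the only base change that occurs is along finite maps of underived affinoid spaces, where it is elementary.
This gives:

\begin{prop}[Lifting criterion, cf.\ Proposition \ref{prop:lifting}]
If $\bbL_u=0$, then $Z(T)\simeq Z(\rt_0T)\times_{F(\rt_0T)}F(T)$ for every $T\in\dAn_S$.
\end{prop}

To prove Theorem \ref{thm:intro}, we start with an affinoid chart $Z$ of $\bfHom_S(X,Y)$ and kill the homotopy groups of $\bbL_u$ one after the other, by square-zero extensions of $Z$.

The ingredients have well-known antecedents.
Approximation by successive square-zero extensions is Lurie's method (\cite[Appendix C]{TV}, \cite[\S 3.1]{DAGXIV}), and it also underlies \cite{PY2}.
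The form that we use, in which no choices are made, is modeled on Gaitsgory and Rozenblyum's criterion for being a scheme \cite[Chapter 1, \S 8]{GR}.
The construction of $p_+$ by duality is due to Flenner \cite{Fl} for complex spaces and to Hall \cite[\S 2]{Hall} for algebraic stacks.
Lemma \ref{lem:acyclic} and most of Section \ref{sec:thickenings} have counterparts in \cite[\S\S 3, 4, 8]{PY3}, and a reduction to closed points appears in \cite[\S 6]{PY3}.
Our contribution is to combine these ideas so that all the cohomological work takes place on underived spaces.

No result of \cite{PY3} is used.
We take Theorem \ref{thm:CG} as given, exactly as \cite{PY3} does; it enters only in the last proof of the paper.
We do not recover the projection formula or the base change theorem of \cite{PY3}, nor its conditional statement for targets that are stacks.

\bigskip
\paragraph{\textbf{Notations and terminology}}
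We work in the framework of \cite{PY1,PY2}.
The underlying $\infty$-topos of a derived analytic space $T$ is denoted by $\cX_T$, and its Postnikov truncations by $\rt_{\le n}T$, with $\rt_0T=\rt_{\le0}T$.
The word ``affinoid'' alone means underived affinoid, and $\bD^m$ is the closed unit polydisk.
An object of $\dAn_S$ is identified with the functor that it represents.

Complexes are indexed homologically, and all functors on them are derived.
We write $\Coh^+(T)$ for the $\infty$-category of bounded below $\cO\alg_T$-modules on $\cX_T$ with coherent homotopy sheaves, and $\Coh^{\ge n}(T)$ for the subcategory of $n$-connective ones.
For a noetherian ring $A$, we define $\Coh^+(A)$ in the same way.
A morphism of derived analytic spaces is \emph{separated} if its truncation is.

\section{Review of basic results} \label{sec:review}

In this section, we state the foundational results that we use.
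From \cite{PY2} we take only the basic deformation theory, which precedes the representability theorem there.

\begin{fact}[Coherent sheaves, {\cite[\S 3.2]{dJvdP}, \cite{BG}, \cite{Kiehl}}] \label{fact:coherent}
Coherent sheaves on the \'etale site of an affinoid space $\Sp A$ correspond to finite $A$-modules, and have no higher cohomology.
If $P\to\Sp A$ is proper, the cohomology groups of a coherent sheaf on $P$ are finite $A$-modules.
\end{fact}

Recall that a \emph{$\cTan$-structure} on an $\infty$-topos $\cX$ is a functor $\cO$ from smooth rigid spaces to $\cX$ which preserves finite products and pullbacks along \'etale maps, and takes \'etale coverings to effective epimorphisms.
A morphism $\cO\to\cO'$ is \emph{local} if $\cO(V')\simeq\cO(V)\times_{\cO'(V)}\cO'(V')$ for all \'etale maps $V'\to V$.
The value of $\cO$ on the affine line is a sheaf of simplicial commutative rings $\cO\alg$.
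A \emph{derived analytic space} is a hypercomplete $\infty$-topos with a $\cTan$-structure such that, locally, $(\cX,\pi_0\cO\alg)$ is the \'etale topos of a rigid space and all $\pi_i\cO\alg$ are coherent.
It is \emph{discrete} if $\pi_i\cO\alg=0$ for $i>0$.

\begin{fact}[Derived analytic spaces, {\cite[\S\S 3--7]{PY1}, \cite[\S 2.3]{DAGV}}] \label{fact:spaces}\leavevmode
\begin{enumerate}
\item The functor $\cO\mapsto\cO\alg$ is conservative on local morphisms.
\item Rigid spaces embed fully faithfully into derived analytic spaces, compatibly with \'etale maps, closed immersions and products of polydisks.
Discrete derived analytic spaces are locally rigid spaces, and $\rt_0$ is right adjoint to their inclusion.
\item For $V\in\cX_T$, the lifts of a morphism $g\colon W\to T$ to $T|_V$ are the sections of $g\inv V$.
Structured topoi, and morphisms between them, can be glued along \'etale maps.
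\item Fiber products of derived analytic spaces exist.
If $T'\to T$ is a closed immersion and $W'=W\times_TT'$, then $\cX_{W'}=\cX_W\times_{\cX_T}\cX_{T'}$, and $\cO\alg_{W'}$ is the tensor product of the inverse images of $\cO\alg_W$ and $\cO\alg_{T'}$ over that of $\cO\alg_T$ \cite[Propositions 3.17 and 6.2]{PY1}.
\end{enumerate}
\end{fact}

We call $i\colon T'\to T$ a \emph{thickening} if it is an equivalence on underlying topoi and $\pi_0\cO\alg_T\to\pi_0\cO\alg_{T'}$ is surjective.
An example is $\rt_{\le n}T\to T$.
Let $i'\colon W'\to W$ be the pullback of a thickening $i$ along $g\colon W\to T$, and let $g'\colon W'\to T'$ be the projection.
By Fact \ref{fact:spaces}(4), $i'$ is a thickening, and associativity of the tensor product gives
\begin{equation} \label{eq:bc}
g^*i_*\simeq i'_*g'^*,\qquad\text{in particular}\qquad g^*\cO\alg_{T'}\simeq\cO\alg_{W'}.
\end{equation}

\begin{fact}[Derivations, {\cite[\S\S 4--5 and Theorem 1.5(1),(2)]{PY2}}] \label{fact:der}
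For $M\in\Coh^{\ge0}(T)$ there is a thickening $T\to T[M]$ with a retraction $T[M]\to T$.
It is functorial in $(T,M)$, and its underlying algebra is the split square-zero extension $\cO\alg_T\oplus M$.
For a functor $G\colon\dAn_S\op\to\cS$ and $x\in G(T)$, put
\[ \Der_G(x,M)\coloneqq\fib_x\bigl(G(T[M])\to G(T)\bigr), \]
with base point $0$ given by the retraction.
Every morphism $Y\to S$ has an analytic cotangent complex $\anL_{Y/S}\in\Coh^{\ge0}(Y)$.
For $f\colon T\to Y$ over $S$ we have
\[ \Der_Y(f,M)\simeq\Map(f^*\anL_{Y/S},M), \]
naturally in all the data.
Moreover $\anL_{T/Y}$ is the cofiber of $f^*\anL_{Y/S}\to\anL_{T/S}$.
\end{fact}

\begin{fact}[Square-zero extensions, {\cite[Corollary 1.7 and Theorem 1.5(6)]{PY2}}] \label{fact:sqz}
Let $M\in\Coh^{\ge1}(T)$ and $d\in\Der_T(\id,M)$.
The pushout $T_d$ of $T\xleftarrow{0}T[M]\xrightarrow{d}T$ is a derived analytic space over $S$.
It is a thickening of $T$, and $\cO\alg_{T_d}=\cO\alg_T\times_{\cO\alg_T\oplus M}\cO\alg_T$, so that the fiber of $\cO\alg_{T_d}\to\cO\alg_T$ is $M[-1]$.
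For $n\ge0$, the thickening $\rt_{\le n}T\to\rt_{\le n+1}T$ is of this form, with $M=\pi_{n+1}(\cO\alg_T)[n+2]$.
\end{fact}

The last assertion is stated in \cite{PY2} over $k$.
It holds over $S$ because the whole pushout square maps to $\rt_{\le n+1}T$, hence to $S$.

\begin{fact}[Hurewicz map] \label{fact:hurewicz}
Let $i\colon T'\to T$ be a thickening such that $I\coloneqq\fib(\cO\alg_T\to\cO\alg_{T'})$ is $m$-connective, with $m\ge1$.
Then there is a morphism $i^*I[1]\to\anL_{T'/T}$ whose fiber is $(m+2)$-connective.
Indeed, $\anL_{T'/T}$ is the algebraic cotangent complex by \cite[Theorem 1.5(5)]{PY2}, and on stalks this is the usual estimate for simplicial commutative rings \cite[Proposition 25.3.6.1]{SAG}.
\end{fact}

We close with a formal consequence of Fact \ref{fact:coherent}.

\begin{lem} \label{lem:acyclic}
Let $T$ be a derived affinoid space.
\begin{enumerate}
\item Let $E_0\leftarrow E_1\leftarrow\cdots$ be connective sheaves of complexes on $\cX_T$ with coherent homotopy sheaves, such that $\tau_{\le n}E_{n+1}\simeq E_n$ for all $n$.
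Then $\tau_{\le n}(\lim_mE_m)\simeq E_n$.
\item For $E\in\Coh^+(T)$, we have $E\simeq\lim_n\tau_{\le n}E$ and $\pi_i\Gamma(E)\simeq\Gamma(\pi_iE)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V$ be an affinoid space \'etale over $\rt_0T$.
Since $E_n$ is bounded, Fact \ref{fact:coherent} gives $\pi_i\Gamma(V,E_n)\simeq\Gamma(V,\pi_iE_n)$.
These groups do not depend on $n$ for $n\ge i$, so they also compute $\pi_i\Gamma(V,\lim_mE_m)$.
This proves (1).
For (2), we may assume that $E$ is connective, and take $E_n=\tau_{\le n}E$.
Then $E\to\lim_nE_n$ is an isomorphism on homotopy sheaves, hence an equivalence by hypercompleteness, and we have just computed its sections.
\end{proof}

By (2), the lowest homotopy sheaf of $E$ can be killed by a map from a shifted free module of finite rank.
Iterating, we see that all pullback functors preserve $\Coh^{\ge0}$.
If $T=\Sp A$ is underived, then $\Gamma$ and its left adjoint $\cO\alg_T\otimes_A-$ both commute with homotopy groups, so they identify $\Coh^+(T)$ with $\Coh^+(A)$.

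\section{Pullback along thickenings} \label{sec:thickenings}

In this section, we describe how the functor $\bfMap_S(X,Y)$ behaves on thickenings (Proposition \ref{prop:formal}).
It is convenient to treat representable functors at the same time.

\begin{defin}
A \emph{mapping functor} is a functor $\bfMap_S(X,Y)\colon T\mapsto\Map_S(X_T,Y)$, where $X$ is a rigid space proper and flat over $S$, and $Y$ is any object of $\dAn_S$.
A morphism of mapping functors is an arbitrary natural transformation.
\end{defin}

Taking $X=S$, we see that representable functors are mapping functors.
By Fact \ref{fact:spaces}(3), a mapping functor restricts to a sheaf on $\cX_T$ for every $T$.

\begin{lem} \label{lem:flat}
If $X\to S$ is a flat morphism of rigid spaces and $T$ is a rigid space over $S$, then the derived fiber product $X_T$ is the classical one.
\end{lem}

\begin{proof}
It suffices to show that $X_T$ is discrete, and we may assume that the three spaces are affinoid.
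By Fact \ref{fact:spaces}(4), the pullback of a closed immersion of rigid spaces along a flat map is discrete.
If an affinoid space $V$ is embedded in $\bD^l$, it follows that $V\times\bD^m\simeq V\times_{\bD^l}\bD^{l+m}$ is discrete.
Now embed $T$ in $S\times\bD^m$.
Then $X_T$ is the pullback of this embedding along the flat map $X\times\bD^m\to S\times\bD^m$.
\end{proof}

\begin{lem} \label{lem:limit}
Let $(\cO_\alpha)$ be a diagram of $\cTan$-structures on $\cX$ and local morphisms, indexed by a category with a final object $0$.
The objectwise limit $\cO$ is a $\cTan$-structure, and $(\cX,\cO)$ is the colimit of the structured topoi $(\cX,\cO_\alpha)$.
Consequently, a cocone $(\cX,\cO_\alpha)\to(\cX,\cO')$ is a colimit as soon as $\cO'{}\alg\simeq\lim\cO_\alpha\alg$.
\end{lem}

\begin{proof}
The functor $\cO$ preserves finite products and pullbacks along \'etale maps, because limits commute.
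For $V'\to V$ \'etale we have $\cO_\alpha(V')\simeq\cO_\alpha(V)\times_{\cO_0(V)}\cO_0(V')$.
The index category is weakly contractible, so the same formula holds for $\cO$.
Hence $\cO$ inherits the covering axiom from $\cO_0$.
Moreover, a morphism to $\cO$ or to $\cO_\alpha$ is local if and only if its composite to $\cO_0$ is local.
Thus $\cO$ is also the limit with respect to local morphisms.
A morphism from $(\cX,\cO)$ to a structured topos $W$ consists of a geometric morphism $g$ and a local morphism $g\inv\cO_W\to\cO$, so $(\cX,\cO)$ is the colimit.
The last assertion follows from Fact \ref{fact:spaces}(1).
\end{proof}

\begin{prop} \label{prop:formal}
Let $G=\bfMap_S(X,Y)$ be a mapping functor and let $T\in\dAn_S$.
Let $x\in G(T)$ correspond to $f\colon X_T\to Y$, and let $p\colon X_T\to T$ be the projection.
\begin{enumerate}
\item For $M\in\Coh^{\ge0}(T)$, we have naturally $\Der_G(x,M)\simeq\Map(f^*\anL_{Y/S},p^*M)$.
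\item Let $i\colon T'\to T$ be a thickening, or a finite map of affinoid spaces.
For $M\in\Coh^{\ge0}(T')$, the natural map $\Der_G(x,i_*M)\to\Der_G(xi,M)$ is an equivalence.
\item Let $M\in\Coh^{\ge1}(T)$ and $d\in\Der_T(\id,M)$.
The fiber of $G(T_d)\to G(T)$ at $x$ is the space of paths from $x\circ d$ to $0$ in $\Der_G(x,M)$, naturally in $(G,x)$.
\item We have $G(T)\simeq\lim_nG(\rt_{\le n}T)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Functoriality gives a morphism $X_T[p^*M]\to X_{T[M]}$ of thickenings of $X_T$.
Pull back the fiber sequence $M\to\cO\alg_{T[M]}\to\cO\alg_T$ to $X_{T[M]}$.
By \eqref{eq:bc}, the result is a fiber sequence $p^*M\to\cO\alg_{X_{T[M]}}\to\cO\alg_{X_T}$.
Our morphism induces the identity on its two outer terms, so it is an equivalence.
Hence $\Der_G(x,M)\simeq\Der_Y(f,p^*M)$, and Fact \ref{fact:der} applies.

(2) Let $i'\colon X_{T'}\to X_T$ and $p'\colon X_{T'}\to T'$ be the induced maps.
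By (1) and adjunction, it suffices to check that $p^*i_*M\to i'_*p'^*M$ is an equivalence.
For a thickening, this is \eqref{eq:bc}.
Suppose that $i$ corresponds to a finite map $A\to A'$, and let $\Sp B$ be an affinoid open subspace of $X_T$.
As $B$ is flat and $A'$ is finite over $A$, the preimage of $\Sp B$ in $X_{T'}$ is $\Sp(B\otimes_AA')$.
The claim then reads $B\otimes_AM\simeq(B\otimes_AA')\otimes_{A'}M$.

(3) The square defining $T_d$ consists of thickenings, and its structure sheaves form a cartesian square of $\cO\alg_{T_d}$-modules.
By \eqref{eq:bc}, the structure sheaves of its base change to $X_{T_d}$ are obtained from these by the pullback functor, which is exact.
So they also form a cartesian square, and the base change is a pushout by Lemma \ref{lem:limit}.
Mapping to $Y$, we get $G(T_d)\simeq G(T)\times_{G(T[M])}G(T)$.
Now take the fibers over $x\in G(T)$.

(4) By \eqref{eq:bc}, the fiber $J_n$ of $\cO\alg_{X_T}\to\cO\alg_{X_{\rt_{\le n}T}}$ is $p^*\tau_{\ge n+1}\cO\alg_T\in\Coh^{\ge n+1}(X_T)$.
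By Lemma \ref{lem:acyclic}(2), its sections over derived affinoid spaces are $(n+1)$-connective, so $\lim_nJ_n=0$.
By Lemma \ref{lem:limit}, $X_T$ is the colimit of the $X_{\rt_{\le n}T}$, and we conclude by mapping to $Y$.
\end{proof}

\section{The plus pushforward} \label{sec:plus}

In this section, we construct the cotangent complex of a mapping functor at an underived affinoid point.
The following proof is that of Flenner and Hall, transposed to rigid spaces.
It is the only place where we use properness, apart from Theorem \ref{thm:CG}.

\begin{prop} \label{prop:plus}
Let $p\colon P\to T=\Sp A$ be a proper flat morphism of rigid spaces, and let $E\in\Coh^{\ge0}(P)$.
There exists $p_+E\in\Coh^{\ge0}(T)$ such that
\[ \Map(p_+E,M)\simeq\Map(E,p^*M), \]
naturally in $M\in\Coh^+(T)\simeq\Coh^+(A)$.
\end{prop}

\begin{proof}
The ring $A$ is a quotient of a Tate algebra, which is regular of finite dimension.
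So it has a dualizing complex $\omega$ \cite[V, \S\S 2, 10]{Har}.
This is a bounded complex such that $D\coloneqq\RHom_A(-,\omega)$ is an involutive anti-equivalence of the $\infty$-category of complexes with finite homotopy modules, exchanging bounded above and bounded below.

By flatness, $p^*\omega$ is bounded.
Locally on $P$, we can represent $E$ by a connective complex of free modules of finite rank.
Hence $\cHom(E,p^*\omega)$ is bounded above and has coherent homotopy sheaves.
By Fact \ref{fact:coherent} and the hypercohomology spectral sequence, the complex
\[ V\coloneqq\RHom_P(E,p^*\omega) \]
is bounded above and has finite homotopy modules.
Put $p_+E\coloneqq DV\in\Coh^+(A)$.

Suppose first that $M$ is bounded, and write $M\simeq DN$ with $N\coloneqq DM$.
Represent $N$ by a bounded below complex of free modules of finite rank.
Since $p^*$ is $t$-exact and $\omega$ is bounded, we see term by term that $p^*DN\simeq\cHom(p^*N,p^*\omega)$.
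Therefore
\begin{align*}
\RHom_P(E,p^*M)&\simeq\RHom_P\bigl(p^*N,\cHom(E,p^*\omega)\bigr)\\
&\simeq\RHom_A(N,V)\simeq\RHom_A(DV,M),
\end{align*}
naturally in $M$.
For general $M$, apply this to $\tau_{\le n}M$ and pass to the limit, using Lemma \ref{lem:acyclic}(2) and the $t$-exactness of $p^*$.
Finally, $\Hom(p_+E,M[-r])=\Hom(E,p^*M[-r])=0$ for $M$ discrete and $r>0$, so $p_+E$ is connective.
\end{proof}

Let $G$ be a mapping functor, $T$ an affinoid space over $S$, and $x\in G(T)$.
By Lemma \ref{lem:flat} and Propositions \ref{prop:formal}(1) and \ref{prop:plus}, the functor $\Der_G(x,-)$ on $\Coh^{\ge0}(T)$ is corepresented by $\bbL_{G,x}\coloneqq p_+f^*\anL_{Y/S}$.
Given a morphism $u\colon G'\to G$ of mapping functors and $x\in G'(T)$, the Yoneda lemma allows us to set
\[ \bbL_{u,x}\coloneqq\cofib(\bbL_{G,ux}\to\bbL_{G',x})\in\Coh^{\ge0}(T). \]
This complex corepresents the fiber of $\Der_{G'}(x,-)\to\Der_G(ux,-)$.
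Proposition \ref{prop:formal}(2) shows that
\begin{equation} \label{eq:finite}
i^*\bbL_{u,x}\simeq\bbL_{u,xi}\qquad\text{for every finite map of affinoid spaces }i\colon T'\to T.
\end{equation}

\begin{defin}
Let $u\colon Z\to G$ be a morphism from a derived affinoid space to a mapping functor, and let $j\colon\rt_0Z\to Z$ be the inclusion.
We put $\bbL_u\coloneqq\bbL_{u,j}\in\Coh^{\ge0}(\rt_0Z)$.
\end{defin}

If $i\colon Z\to Z'$ is a thickening with $\rt_0Z=\rt_0Z'$, then $\bbL_i\simeq j^*\anL_{Z/Z'}$ by Fact \ref{fact:der}.
For any $u'\colon Z'\to G$, the definition gives a fiber sequence
\begin{equation} \label{eq:triangle}
\bbL_{u'}\longrightarrow\bbL_{u'i}\longrightarrow\bbL_i.
\end{equation}

\section{Derived mapping space} \label{sec:mapping}

We now prove Theorem \ref{thm:intro}.
We first show that $\bbL_u$ classifies the square-zero extensions of $Z$ over $G$, and that its vanishing implies a unique lifting property.
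In the next two statements, $u\colon Z\to G$ is a morphism from a derived affinoid space to a mapping functor.

\begin{lem} \label{lem:extensions}
For $M\in\Coh^{\ge1}(\rt_0Z)$, there is a map $\Map(\bbL_u,M)\to\Der_Z(\id,j_*M)$ whose fiber at $d$ is the space of extensions of $u$ to a morphism $Z_d\to G$.
This description is natural with respect to morphisms of mapping functors under $Z$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:formal}(2) for the thickening $j$, the space $\Map(\bbL_u,M)$ is the fiber of $\Der_Z(\id,j_*M)\to\Der_G(u,j_*M)$.
Its fiber at $d$ is thus the space of paths from $u\circ d$ to $0$, and we apply Proposition \ref{prop:formal}(3).
\end{proof}

\begin{prop} \label{prop:lifting}
If $\bbL_u=0$, then for every $T\in\dAn_S$ the map
\[ Z(T)\longrightarrow Z(\rt_0T)\times_{G(\rt_0T)}G(T) \]
is an equivalence.
\end{prop}

\begin{proof}
Both sides are sheaves on $\cX_T$, so we may assume that $T$ is derived affinoid.
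Write $T_n\coloneqq\rt_{\le n}T$.

We claim that $\bbL_{u,y}=0$ for every $y\in Z(T_0)$.
Let $t\colon\Sp\kappa\to T_0$ be a closed point.
The morphism $y$ factors through some $y_0\colon T_0\to\rt_0Z$.
Since $\kappa$ is a finite extension of $k$, both $t$ and $y_0t$ are finite maps.
So \eqref{eq:finite} gives
\[ t^*\bbL_{u,y}\simeq\bbL_{u,yt}\simeq(y_0t)^*\bbL_u=0. \]
If $\bbL_{u,y}$ were nonzero, its lowest homotopy module would contradict Nakayama's lemma.
This proves the claim.

By Fact \ref{fact:sqz}, we have $T_{n+1}=(T_n)_d$ for a derivation $d$ into a module $M$ which is pushed forward from $T_0$.
Let $x\in Z(T_n)$.
By Proposition \ref{prop:formal}(2) and the claim, $\Der_Z(x,M)\to\Der_G(ux,M)$ is an equivalence.
By Proposition \ref{prop:formal}(3), it follows that $Z(T_{n+1})\simeq Z(T_n)\times_{G(T_n)}G(T_{n+1})$.
We conclude by induction on $n$ and Proposition \ref{prop:formal}(4).
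\end{proof}

\begin{prop} \label{prop:construction}
Let $F$ be a mapping functor.
Assume that its restriction to affinoid spaces over $S$ is represented by a rigid space $H$.
Then $F$ is represented by a derived analytic space with truncation $H$.
\end{prop}

\begin{proof}
Since $H$ and $F$ are sheaves, the hypothesis provides a morphism $H\to F$ which is an equivalence on all discrete objects of $\dAn_S$.
Fix an affinoid space $U$ \'etale over $H$.
We shall construct thickenings $U=Z_0\to Z_1\to\cdots$ and compatible morphisms $u_n\colon Z_n\to F$ such that
\[ \rt_{\le n}Z_{n+1}\simeq Z_n\qquad\text{and}\qquad\bbL_{u_n}\in\Coh^{\ge n+2}(U). \]

\medskip
\noindent\emph{Step 1. The case $n=0$.}
Let $u_0$ be the composite $U\to H\to F$.
Let $N$ be a coherent sheaf on $U$, and let $d\in\Der_U(\id,N[1])$.
Then $U_d$ is discrete, so extending $u_0$ to $U_d$ amounts to extending $U\to H$ to $U_d$.
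As $U\to H$ is \'etale, this amounts to extending $\id_U$ to a morphism $U_d\to U$, by Fact \ref{fact:spaces}(3).
By Lemma \ref{lem:extensions}, the map
\[ *\simeq\Map(\bbL_{\id_U},N[1])\longrightarrow\Map(\bbL_{u_0},N[1]) \]
is therefore an equivalence.
So $\Hom(\bbL_{u_0},N)=\Hom(\bbL_{u_0},N[1])=0$ for all $N$, which means that $\bbL_{u_0}$ is $2$-connective.

\medskip
\noindent\emph{Step 2. From $n$ to $n+1$.}
Put $N\coloneqq\pi_{n+2}\bbL_{u_n}$, and let $\xi\colon\bbL_{u_n}\to N[n+2]$ be the truncation map.
By Lemma \ref{lem:extensions}, $\xi$ consists of a derivation $d$ of $Z_n$ into $j_*N[n+2]$ and an extension $u_{n+1}$ of $u_n$ to
\[ Z_{n+1}\coloneqq(Z_n)_d. \]
The thickening $i\colon Z_n\to Z_{n+1}$ has ideal $N[n+1]$, so $\rt_{\le n}Z_{n+1}\simeq Z_n$.

By Fact \ref{fact:hurewicz}, there is a morphism $(\cO\alg_U\otimes_{\cO\alg_{Z_{n+1}}}N)[n+2]\to\bbL_i$ with $(n+3)$-connective fiber.
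The cofiber of $\cO\alg_{Z_{n+1}}\to\cO\alg_U$ is $2$-connective, so this tensor product has $\pi_0=N$ and $\pi_1=0$.
Hence $\bbL_i$ is $(n+2)$-connective, and
\[ \pi_{n+2}\bbL_i\simeq N,\qquad\pi_{n+3}\bbL_i=0. \]

Now apply Lemma \ref{lem:extensions} to $i$.
The derivation $d$, together with the identity of $Z_{n+1}$, defines a morphism $\bbL_i\to N[n+2]$.
By naturality with respect to $u_{n+1}\colon Z_{n+1}\to F$, the composite $\bbL_{u_n}\to\bbL_i\to N[n+2]$ is $\xi$.
So the composite
\[ N=\pi_{n+2}\bbL_{u_n}\longrightarrow\pi_{n+2}\bbL_i\longrightarrow N \]
is the identity.
The second arrow is a surjection between isomorphic noetherian modules, hence bijective, and then the first is bijective too.
The long exact sequence of \eqref{eq:triangle} now shows that $\bbL_{u_{n+1}}$ is $(n+3)$-connective.

\medskip
\noindent\emph{Step 3. Passage to the limit.}
Let $Z_U\coloneqq(\cX_U,\lim_n\cO_{Z_n})$.
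By Lemmas \ref{lem:limit} and \ref{lem:acyclic}(1), this is a derived affinoid space over $S$ with $\rt_{\le n}Z_U\simeq Z_n$.
By Proposition \ref{prop:formal}(4), the $u_n$ define a morphism $u\colon Z_U\to F$.
Let $i_n\colon Z_n\to Z_U$ be the inclusion.
In the fiber sequence $\bbL_u\to\bbL_{u_n}\to\bbL_{i_n}$, the last two terms are $(n+2)$-connective, by construction and by Fact \ref{fact:hurewicz} respectively.
This holds for all $n$, so $\bbL_u=0$.
By Proposition \ref{prop:lifting},
\begin{equation} \label{eq:chart}
Z_U(T)\simeq U(\rt_0T)\times_{H(\rt_0T)}F(T)\qquad\text{for all }T\in\dAn_S.
\end{equation}

\medskip
\noindent\emph{Step 4. Gluing.}
By \eqref{eq:chart} and the Yoneda lemma, $Z_U\to F$ is functorial in $U$.
For a morphism $V\to U$ in the \'etale site of $H$, we have $Z_V\simeq Z_U|_V$, since both represent the same functor by Fact \ref{fact:spaces}(3).
So the $Z_U$ glue to a derived analytic space $Z$ with truncation $H$, equipped with a morphism $Z\to F$.
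For $T\in\dAn_S$ and $g\in H(\rt_0T)$, we must show that $Z(T)$ and $F(T)$ have the same fiber over $g$.
This can be checked locally on $T$.
We may thus assume that $g$ lifts to some $U$, and then it follows from \eqref{eq:chart}.
\end{proof}

\begin{thm} \label{thm:main}
Let $X\to S$ be a proper flat morphism and $Y\to S$ a separated morphism of rigid $k$-analytic spaces.
Then $\bfMap_S(X,Y)$ is represented by a derived $k$-analytic space which is separated over $S$ and has truncation $\bfHom_S(X,Y)$.
\end{thm}

\begin{proof}
For an affinoid space $T$ over $S$, Lemma \ref{lem:flat} and Fact \ref{fact:spaces}(2) identify $\Map_S(X_T,Y)$ with the set $\Hom_T(X_T,Y_T)$.
By Theorem \ref{thm:CG}, the hypothesis of Proposition \ref{prop:construction} holds with $H=\bfHom_S(X,Y)$, which is separated over $S$.
\end{proof}

\end{document}
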